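\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\tp}{\otimes}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\mb}{{\bf m}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Std}{\mathrm{Std}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parag}{}[section]

\begin{document}
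\title{Quantum orbits of $GL(n)$ and annihilators of generalized Verma modules at arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum orbit of $GL(n)$ is defined by a matrix polynomial equation and conditions on traces. For generic weights, Donin and Mudrov identified it with an algebra of operators on a generalized Verma module. We determine this algebra at every weight, both for $\U\bigl(gl(n)\bigr)$ and for the quantum group with $q$ not a root of unity. It always acts faithfully on a generalized Verma module, but the parabolic subalgebra may jump. This happens exactly when one of the strings formed by the roots of the characteristic polynomial lies in the interior of another. In that case we find an irredundant list of conditions on quantum minors that must be added to generate the annihilator of the original module.
\\[10pt]
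{\small \underline{Key words}: quantum orbits, generalized Verma modules, reflection equation algebra, cyclotomic Hecke algebras.\\
\underline{AMS classification codes}: 17B35, 17B37, 20C08, 53D55}
\end{abstract}

\section{Introduction}
A semisimple coadjoint orbit of $GL(n)$ consists of the diagonalizable matrices with given eigenvalues $\mu=(\mu_1,\ldots,\mu_k)$ and multiplicities $\mb=(m_1,\ldots,m_k)$. Its function algebra can be quantized equivariantly in two ways. One may take the image of the enveloping algebra in the endomorphisms of a generalized Verma module $M_{\p,\la}$, \cite{DGS}. Or one may deform the equations of the orbit, which are the minimal polynomial and the values of traces, \cite{DM1}. The second construction gives an algebra $\A_{\mb,\mu}$ depending on the deformation parameter $t$ and on the parameter $q$ of the quantum group.

The main result of Donin and Mudrov in \cite{DM2}, Theorem 4.2, identifies the two quantizations at $q=1$. It assumes that the $\la_i$ are pairwise distinct, and the parameters are related by $\mu_i=\la_i-(m_1+\ldots+m_{i-1})t$. The proof is a deformation argument at $t=0$. For a numerical value of $t$ it therefore describes the annihilator of $M_{\p,\la}$ only at generic weights.

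The same generators were studied by Oshima, \cite{O2}, and, for general reductive Lie algebras, by Oda and Oshima, \cite{OO}. These papers give sufficient conditions for them to generate the annihilator. For instance, it is enough that $\la+\rho$ be regular and dominant, \cite[Corollary 4.6]{O2}. In \cite{O1}, Oshima found a much larger generating set that works at all weights. It involves Capelli minors of all orders and quantizes Weyman's equations of nilpotent orbit closures, \cite{W}. Quantum groups with a formal parameter were treated by Mudrov, \cite{M}. As far as we know, neither the exact range of validity of the theorem of \cite{DM2} nor the algebra $\A_{\mb,\mu}$ outside that range has been determined.

We answer both questions, for $q=1$ and for every $q$ that is not a root of unity. Let us describe the answer for $q=t=1$. Attach to the pair $(m_i,\mu_i)$ the string $\mu_i,\mu_i-1,\ldots,\mu_i-m_i+1$. Our first result is that the minimal polynomial and the traces generate the annihilator of $M_{\p,\la}$ if and only if no string lies in the interior of another, that is,
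$$
\mu_i-\mu_j\notin\{1,2,\ldots,m_i-m_j-1\}\quad\mbox{for all } i,j.
$$
The strings may overlap or coincide, so the infinitesimal character may be singular. If the condition fails, the same elements still generate the annihilator of a generalized Verma module. That module is induced from another parabolic subalgebra, found by matching the ends of the strings in increasing order.

Our second result lists the relations that are missing when the condition fails. They are divisibility conditions on quantum minors, labelled by certain strings which we call essential nests, and none of them can be dropped. We also find the least $r$ for which the annihilator is generated by submodules occurring in $\End(\C^n)^{\tp r}$. For $q=1$ the added relations are among those of \cite{O1}; the new point is to determine which of them are needed.

There are two applications. We compute the torsion of the quantum orbit over $\C[t]$, and we show that a proper ideal of $\U\bigl(gl(n)\bigr)$ generated by a maximal ideal of the center and by copies of the adjoint representation is always primitive and completely prime.

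The proof passes to cyclotomic Hecke algebras, as in the higher level Schur--Weyl duality of Brundan and Kleshchev, \cite{BK1}. The operations on strings are those of Zelevinsky, \cite{Z}, and essential nests are modelled on Fulton's essential set of a permutation, \cite{F}. We do not use the theorems of \cite{O1} and \cite{W}.

Section \ref{sQO} recalls the quantum orbits, and Section \ref{sH} collects known facts about Hecke algebras and generalized Verma modules. The main theorem is stated and proved in Section \ref{sMain}. Section \ref{sApp} contains the applications.

\section{Quantum orbits}
\label{sQO}
\begin{parag}
Put $\g=gl(n)$ and $V=\C^n$. Fix complex numbers $q\neq0$ and $t$ such that either $q$ is not a root of unity, or $q=1$ and $t\ne0$. Set
$$
\omega=1-q^{-2},\qquad \si(z)=q^{-2}z-t,\qquad \Omega=\{z\in\C\mid \si(z)\ne z\}.
$$
Thus $\Omega=\C$ if $q=1$, and $\Omega=\C\setminus\{-t/\omega\}$ otherwise. All orbits of $\si$ in $\Omega$ are infinite.

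Let $\U=\U_q(\g)$, which means $\U(\g)$ if $q=1$. Let $S\in\End(V^{\tp2})$ be the braiding, with eigenvalues $q$ and $-q^{-1}$. The modified reflection equation algebra $\L$ is generated by the entries of an $n\times n$ matrix $L$ subject to
\begin{equation}
\label{RE}
SL_1SL_1-L_1SL_1S=qt(L_1S-SL_1),\qquad L_1=L\tp 1 .
\end{equation}
It is a $\U$-module algebra for which the matrix $L$ is invariant, and it is a direct sum of finite dimensional simple modules. For $q=1$, it is the enveloping algebra of $\g$ with the bracket multiplied by $t$.

There is a homomorphism $\L\to\U$, equivariant for the adjoint action. It sends $L$ to $t\sum e_{ij}\tp e_{ji}$ if $q=1$. If $q\ne1$, it sends $L$ to $\mathcal{Q}-t/\omega$, where $\mathcal{Q}\in\U\tp\End(V)$ is the image of $\mathcal{R}_{21}\mathcal{R}$ and $\mathcal R$ is the universal R-matrix. So every $\U$-module has an annihilator in $\L$, which is an invariant ideal.

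We write $\Tr_qX=\Tr(DX)$ for the quantum trace, and $\Tr_q^{(r)}$ for the partial trace over the $r$-th tensor factor. The matrix $D\tp D$ commutes with $S$, and
\begin{equation}
\label{markov}
\Tr_q^{(2)}S=q,\qquad \Tr_q^{(2)}(SX_1S^{-1})=\Tr_qX
\end{equation}
for a matrix $X$ with entries in any algebra.
\end{parag}

\begin{parag}
Let $m_1,\ldots,m_k$ be positive integers with sum $n$, and let $\mu\in\Omega^k$. The $\mu_i$ need not be distinct. Put
$$
p(u)=\prod_{i=1}^k(u-\mu_i),\qquad \chi(u)=\prod_{i=1}^k\prod_{j=0}^{m_i-1}\bigl(u-\si^j(\mu_i)\bigr).
$$
The trace values $\vartheta_\ell$ of \cite{DM1,DM2} are determined by $\vartheta_0=\Tr_q1$ and the generating function
\begin{equation}
\label{theta}
1+\sum_{\ell\ge0}(\omega\vartheta_{\ell+1}+t\vartheta_\ell)u^{-\ell-1}
=\prod_{i=1}^k\frac{u-\si^{m_i}(\mu_i)}{u-\mu_i}=\prod_{z}\frac{u-\si(z)}{u-z},
\end{equation}
where $z$ runs over the roots of $\chi$ with multiplicities.

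\begin{definition}[\cite{DM1}]
The quantum orbit $\A_{\mb,\mu}$ is the quotient of $\L$ by the ideal $\I$ of the relations
$$
p(L)=0,\qquad \Tr_qL^\ell=\vartheta_\ell,\quad \ell=1,\ldots,k-1.
$$
\end{definition}
\noindent
The ideal $\I$ is invariant and depends only on $p$ and $\chi$.
\end{parag}

\begin{parag}
For $z\in\Omega$ write $z^-=\si(z)$ and $z^+=\si^{-1}(z)$, and call these points {\em adjacent} to $z$. We write $c\le d$ if $c=\si^j(d)$ for some $j\ge0$; points of different orbits are incomparable. A {\em string} is a set $[c,d]=\{z\mid c\le z\le d\}$ with $c\le d$.

The pair $(\mb,\mu)$ amounts to the system $\Sigma=(\Sigma_1,\ldots,\Sigma_k)$ of strings
$$
\Sigma_i=[a_i,\mu_i],\qquad a_i=\si^{m_i-1}(\mu_i).
$$
For a string $\Delta$, let $f(\Delta)=f_\Sigma(\Delta)$ be the number of indices $i$ such that $\Delta\subset\Sigma_i$. The multiplicity of $z$ as a root of $\chi$ is
\begin{equation}
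\label{mult}
f([z,z])=\#\{i\mid a_i\le z\}-\#\{i\mid \mu_i<z\}.
\end{equation}
\end{parag}

\section{Hecke algebras and generalized Verma modules}
\label{sH}
\begin{parag}
The affine Hecke algebra $H_r$ is generated by $T_1,\ldots,T_{r-1}$ and commuting elements $x_1,\ldots,x_r$, subject to the braid relations for the $T_l$ and
$$
(T_l-q)(T_l+q^{-1})=0,\quad x_{l+1}=T_lx_lT_l+qtT_l,\quad T_lx_j=x_jT_l\ \ (j\ne l,l+1).
$$
Symmetric polynomials in the $x_l$ are central. By (\ref{RE}), the assignment $x_1\mapsto L_1$, $T_l\mapsto S_{l,l+1}$ defines a homomorphism $H_r\to\L\tp\End(V^{\tp r})$. For a quotient $B$ of $\L$, we denote by $H_r(B)$ the image of $H_r$ in $B\tp\End(V^{\tp r})$.

Let $A_r$ be the antisymmetrizing idempotent in the subalgebra generated by the $T_l$, so that $T_lA_r=A_rT_l=-q^{-1}A_r$. It projects $V^{\tp r}$ onto the exterior power $\Lambda^rV$. Put
$$
Q_r(u)=(u-x_1)\cdots(u-x_r),\qquad C_r(u)=Q_r(u)A_r .
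$$
The matrix entries of $C_r(u)$ lie in $\L[u]$ and are the {\em quantum minors} of order $r$. For $q=1$ they are Capelli minors of $u-L$, up to scalar factors; see (\ref{fusion}) below.
\end{parag}

\begin{parag}
\label{ssVerma}
Let $\p$ be the standard parabolic subalgebra with blocks of sizes $m_1,\ldots,m_k$. Define $\la\in\Omega^k$ by
\begin{equation}
\label{mula}
\mu_i=\si^{m_1+\ldots+m_{i-1}}(\la_i).
\end{equation}
Let $M=M_{\p,\la}$ be the $\U$-module induced from a character of $\U_q(\p)$ with the following values on the Cartan generators $e_{jj}$ of the $i$-th block: $te_{jj}\mapsto\la_i$ if $q=1$, and $q^{2e_{jj}}\mapsto\la_i+t/\omega$ otherwise. Every generalized Verma module induced from a character arises in this way. We denote its annihilator in $\L$ by $\J$. When several systems are involved we write $\I_\Sigma$ and $\J_\Sigma$.

A multipartition $\pi=(\pi^{(1)},\ldots,\pi^{(k)})$ is {\em admissible} if $\pi^{(i)}$ has at most $m_i$ rows for all $i$. The box in row $a$ and column $b$ of $\pi^{(i)}$ has {\em content} $\si^{a-b}(\mu_i)$. Let $\Std(\pi)$ be the set of standard tableaux of shape $\pi$, and put
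$$
N_r(\mb)=\sum_{\pi\ {\rm admissible},\ |\pi|=r}|\Std(\pi)|^2 .
$$
By Schur--Weyl duality, this is the dimension of the commutant of $G_\mb=\prod_iGL(m_i)$ in $V^{\tp r}$.

The following facts are standard, see \cite{OR,BK1,M}. The algebra $H_r$ acts on $M\tp V^{\tp r}$ by $\U$-endomorphisms, with image $H_r(\L/\J)$. This module has a filtration labelled by the standard tableaux of admissible shapes. The factor for a tableau of shape $\pi$ is the generalized Verma module whose highest weight is that of $M$ plus $\pi$. The element $x_l$ preserves the filtration and acts on this factor by the content of the box containing $l$. Likewise, $M\tp\Lambda^rV$ has a filtration labelled by the admissible $\pi$ whose components are columns, and $Q_r(u)$ acts on a factor as $\prod(u-z)$, the product over the contents $z$ of $\pi$. Finally, $\Tr_qL^\ell$ acts on $M$ by $\vartheta_\ell$ for all $\ell$. This is the Perelomov--Popov formula and its $q$-analog, see \cite{DM1,DM2,M}.

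In particular, $\I\subset\J$. The relation $p(L)=0$ makes all the traces $\Tr_qL^\ell$ scalar in $\A_{\mb,\mu}$, so they are equal to $\vartheta_\ell$ there for every $\ell$.
\end{parag}

\begin{parag}
\label{ssKLR}
The cyclotomic Hecke algebra $H^p_r=H_r/(p(x_1))$ is finite dimensional. For a word $\nu\in\Omega^r$, let $e(\nu)\in H_r^p$ be the projector onto the joint generalized eigenspace of the $x_l$ with eigenvalues $\nu_l$. The sum of the $e(\nu)$ over all rearrangements of a word is central.

We use the isomorphism theorem of Brundan--Kleshchev and Rouquier, \cite{BK2}, \cite[\S3.2]{R}; see also \cite[\S3]{Ro} for parameters in several orbits. It presents $H_r^p$ as a cyclotomic quiver Hecke algebra with generators $e(\nu)$, $y_l$, $\psi_l$. The defining relations depend only on the relative positions of the $\mu_i$ in the orbits of $\si$, and not otherwise on $q$ and $t$. The maps $H^p_r\to H^p_{r+1}$ respect the $y_l$ and $\psi_l$. The element $y_le(\nu)$ is a nonzero scalar multiple of $(x_l-\nu_l)e(\nu)$. If $\nu_l\ne\nu_{l+1}$ and $s_l$ is the transposition $(l,l+1)$, then
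\begin{equation}
\label{KLR}
\begin{gathered}
\psi_le(\nu)=e(s_l\nu)\psi_l,\qquad \psi_ly_je(\nu)=y_{s_l(j)}\psi_le(\nu),\\
\psi_l^2e(\nu)=\begin{cases}\pm(y_l-y_{l+1})e(\nu)&\mbox{if $\nu_l,\nu_{l+1}$ are adjacent,}\\ e(\nu)&\mbox{otherwise.}\end{cases}
\end{gathered}
\end{equation}
Call $\nu$ a {\em word of} a finite dimensional module $W$ if $e(\nu)W\ne0$. The Serre relations for characters, \cite[\S2.5]{KL}, give two rules.
\begin{itemize}
\item[(a)] In a word of $W$, two consecutive letters that are not adjacent in $\Omega$ may be interchanged.
\item[(b)] Let $a,b$ be adjacent. Then $(\ldots a,b,a\ldots)$ is a word of $W$ if and only if at least one of $(\ldots a,a,b\ldots)$ and $(\ldots b,a,a\ldots)$ is.
\end{itemize}
\end{parag}

\begin{parag}
\label{ssCell}
We also need the cellular structure of $H_r^p$, \cite{DJM,JM,AMR}; see \cite[\S1]{Ma} for an account uniform in $q$. For any numbering of the $\mu_i$, there is a chain of two-sided ideals of $H_r^p$ whose layers are labelled by all multipartitions $\pi$ of $r$. As an algebra, the layer of $\pi$ is the space of square matrices of order $|\Std(\pi)|$ with a product of the form $X\cdot Y=X\Phi Y$. As a bimodule, it is generated by the class of an element
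\begin{equation}
\label{murphy}
b_\pi=h_\pi\prod_{i=2}^k\prod_{l=1}^{r_{i-1}}(x_l-\mu_i),\qquad h_\pi\in H_r^p,\quad r_i=|\pi^{(1)}|+\ldots+|\pi^{(i)}| .
\end{equation}
In the layer one has $b_\pi e(\nu^\pi)=b_\pi$, where $\nu^\pi$ lists the contents of $\pi^{(1)},\pi^{(2)},\ldots$ row by row.
\end{parag}

\section{Annihilators at arbitrary weights}
\label{sMain}
\begin{parag}
In each orbit of $\si$, arrange the lower ends $a_i$ in increasing order, do the same with the upper ends $\mu_i$, and join the $j$-th lower end to the $j$-th upper end. This gives a system $\Sigma^\flat$ of $k$ strings. By (\ref{mult}), it has the same polynomials $p$ and $\chi$ as $\Sigma$.

For a string $\Gamma=[\alpha,\beta]$ put $\hat\Gamma=[\alpha^-,\beta^+]$.
\begin{definition}
A {\em nest} of $\Sigma$ is a string $\Gamma$ which is a union of some of the $\Sigma_i$ and satisfies $f(\hat\Gamma)>0$. It is {\em essential} if there is no nest $\Gamma'\supsetneq\Gamma$ with $f(\hat\Gamma')=f(\hat\Gamma)$.
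\end{definition}
For a string $\Delta$ with $s+1\le n$ elements and an integer $j\ge0$, consider the condition
$$
R(\Delta,j):\qquad C_{n-s}(u)\ \mbox{ is divisible by }\ (u-\max\Delta)^j .
$$
It requires the vanishing of explicit elements of $\L$, the first $j$ Taylor coefficients of the quantum minors. We regard $R(\Delta,0)$ as the empty condition for every $\Delta$. The {\em relation of a nest} $\Gamma$ is $R\bigl(\hat\Gamma,f(\hat\Gamma)\bigr)$.

\begin{thm}
\label{main}
Let $\mb$ and $\mu\in\Omega^k$ be arbitrary, and let $\la$ be given by (\ref{mula}).
\begin{enumerate}
\item One has $\I_\Sigma=\J_{\Sigma^\flat}$. Thus $\A_{\mb,\mu}$ is the image of $\L$ in the endomorphisms of the generalized Verma module attached to $\Sigma^\flat$.
\item The algebra $\A_{\mb,\mu}$ acts faithfully on $M_{\p,\la}$ if and only if $\Sigma$ has no nests, that is,
\begin{equation}
\label{crit}
\mu_j\ne\si^d(\mu_i)\quad\mbox{for all $i,j$ and all integers $d$ with } 0<d<m_i-m_j .
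\end{equation}
\item The annihilator $\J$ of $M_{\p,\la}$ is generated by $\I$ and the relations of the essential nests. No essential nest can be omitted.
\item Let $r\ge1$. The ideal $\J$ is generated by its simple submodules that occur in $\End(V^{\tp r})$ if and only if every nest has fewer than $r$ elements.
\end{enumerate}
\end{thm}

\begin{example}
Let $q=t=1$. For $\mb=(3,1)$ and $\mu=(2,1)$ the strings are $[0,2]$ and $[1,1]$, while $\Sigma^\flat$ consists of $[1,2]$ and $[0,1]$. The relations $(L-2)(L-1)=0$ and $\Tr\, L=10$ therefore generate the annihilator of a module induced from the parabolic subalgebra of type $(2,2)$. To obtain the annihilator for type $(3,1)$, one adds $C_2(2)=0$.

The system $[0,3],[1,1],[2,2]$ has three nests. Only $[1,2]$ is essential, and its relation is $C_3(3)=0$.
\end{example}

\begin{remark}
Roots of unity have to be excluded already for $n=k=2$. If $q^2\ne1$ is a root of unity, a power of the raising generator is central and kills every Verma module. So a power of an off-diagonal entry of $L$ lies in $\J$. It does not lie in $\I$, because $\I$ also annihilates a lowest weight Verma module, on which this entry is injective.
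\end{remark}
\noindent
The proof of Theorem \ref{main} occupies the remaining subsections.
\end{parag}

\begin{parag}[Invariant matrices]
For $h\in H_r(B)$ define $\phi_h\colon\End(V^{\tp r})\to B$ by $\phi_h(Y)=\Tr_q(hY)$, the trace being taken over all factors. The image of $\phi_h$ is the span of the entries of $h$.
\begin{lemma}
\label{FFT}
Let $B$ be the quotient of $\L$ by an invariant ideal, and suppose that all $\Tr_qL^\ell$ are scalars in $B$. Then $\Tr_qh$ is a scalar for every $h\in H_r(B)$, and $h\mapsto\phi_h$ is a bijection
$$
H_r(B)\to\Hom_\U\bigl(\End(V^{\tp r}),B\bigr).
$$
\end{lemma}
\begin{proof}
We first show that $\Tr_q^{(r+1)}$ maps $H_{r+1}(B)$ to $H_r(B)$, where $H_0(B)$ consists of scalars. For $r=0$ this is the hypothesis. For $r\ge1$, the quadratic relation and $x_{r+1}T_r^{-1}=T_rx_r+qt$ give
$$
H_{r+1}=H_rT_rH_r+\sum_{\ell\ge0}H_rx_{r+1}^\ell,\qquad
x_{r+1}^\ell-T_rx_r^\ell T_r^{-1}\in H_rT_rH_r+\sum_{j<\ell}H_rx_{r+1}^j .
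$$
The partial trace is a map of $H_r$-bimodules. By (\ref{markov}), it sends $T_r$ to $q$ and $T_rx_r^\ell T_r^{-1}$ to $\Tr_q^{(r)}x_r^\ell$. Our claim follows by induction on $r$ and $\ell$, and it implies the first assertion.

The map $\phi_h$ is equivariant because $h$ is invariant, and it clearly determines $h$. To prove surjectivity, put
$$
\bar x_1=x_1,\qquad \bar x_{l+1}=T_l\bar x_lT_l^{-1},\qquad X_d=\bar x_1\cdots\bar x_d .
$$
Since the braiding is skew-invertible, the entries of $X_d$ span the products of $d$ generators. Hence $B$ is the sum of the images of the maps $\phi_{X_d}$, $d\ge0$. By complete reducibility, every equivariant map $\End(V^{\tp r})\to B$ is a sum of maps $\phi_{X_d}\circ\kappa$ with equivariant $\kappa\colon\End(V^{\tp r})\to\End(V^{\tp d})$.

Let $g'\colon V^{\tp d}\tp V^{\tp r}\to V^{\tp r}\tp V^{\tp d}$ be the braiding. By rigidity, there is $g\in\End_\U(V^{\tp(r+d)})$ such that $\kappa(Y)$ is the partial trace of $g(Y\tp1)g'$ over the last $r$ factors. By Schur--Weyl duality, $g$ and $g'$ are polynomials in the $T_l$. As $g'$ is a numerical matrix commuting with $D^{\tp(r+d)}$, we obtain
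$$
\phi_{X_d}\bigl(\kappa(Y)\bigr)=\Tr_q\bigl(X_d\,g(Y\tp1)g'\bigr)=\Tr_q\bigl(g'X_d\,g(Y\tp1)\bigr)=\phi_h(Y),
$$
where $h$ is the partial trace of $g'X_dg$ over the last $d$ factors. We have shown that $h\in H_r(B)$.
\end{proof}
\end{parag}

\begin{parag}[Quantum minors]
We next record what the conditions $R(\Delta,j)$ imply. Inverses of monic polynomials are expanded in powers of $u^{-1}$.
\begin{lemma}
\label{minors}
Let $\Delta$ be a string with $s+1$ elements and least element $c$. Let $B$ be a quotient of $\A_{\mb,\mu}$.
\begin{enumerate}
\item The condition $R(\Delta,f(\Delta))$ holds in $\L/\J$.
\item If $R(\Delta,j)$ holds in $B$, then so does $R(\Delta',j)$ for every string $\Delta'\subset\Delta$.
\item If $R(\Delta,f(\Delta))$ holds in $B$, then $(u-c)^{-f(\Delta)}\chi(u)Q_s(u)^{-1}A_s$ is a polynomial over $H_s(B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We may assume $s<n$. Suppose first that the $\mu_i$ lie in different orbits. Then $Q_{n-s}(u)$ acts by different polynomials on the factors of $M\tp\Lambda^{n-s}V$, so it is diagonalizable. The heights of the columns labelling a factor are at most $m_i$ and have sum $n-s$. Hence they are at least $m_i-s$. Thus on $M\tp V^{\tp(n-s)}$ the polynomial $C_{n-s}(u)$ is divisible by
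$$
\prod_i\prod_{0\le j<m_i-s}\bigl(u-\si^j(\mu_i)\bigr).
$$
In a PBW basis, the remainder of the division is a regular function of the inducing character. It vanishes on a Zariski dense set, hence for all $\mu$. The multiplicity of $\max\Delta$ in the displayed product is $f(\Delta)$.

2. We use the standard fusion argument. Induction on $l$ gives $x_lA_l=\si^{l-1}(\bar x_l)A_l$. Also, $\bar x_l$ commutes with $T_1,\ldots,T_{l-2}$. Induction on $r$ now yields
\begin{equation}
\label{fusion}
C_r(u)=(u-\bar x_1)\bigl(u-\si(\bar x_2)\bigr)\cdots\bigl(u-\si^{r-1}(\bar x_r)\bigr)A_r .
\end{equation}
Let $0\le a\le r$. The last $r-a$ linear factors commute with $A_a$, so the first $a$ of them may be replaced by $Q_a(u)$. The element $w=T_1\cdots T_{r-1}$ satisfies $w\bar x_lw^{-1}=\bar x_{l+1}$ for $l<r$, and it multiplies $A_r$ by a scalar. Therefore
\begin{equation}
\label{laplace}
C_r(u)=\gamma\,Q_a(u)\,w^a\,C_{r-a}\bigl(\si^{-a}(u)\bigr)A_r,\qquad \gamma\in\C^\times .
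\end{equation}
The case $a=1$ of (\ref{laplace}) allows us to delete the greatest element of $\Delta$. The identity $C_r(u)=(u-x_r)C_{r-1}(u)A_r$ allows us to delete the least one.

3. For $s>n$ the image of $A_s$ is zero, so let $s\le n$. Since $A_n$ has rank one, $C_n(u)$ equals $A_n$ times $\Tr_qC_n(u)/\Tr_qA_n$. By Lemma \ref{FFT}, this factor has scalar coefficients in $\A_{\mb,\mu}$. Evaluating on $M$, we find $C_n(u)=\chi(u)A_n$. By (\ref{laplace}) with $r=n$ and $a=s$, the series $\chi(u)Q_s(u)^{-1}A_n$ is a polynomial over $H_n(B)$ divisible by $(u-c)^{f(\Delta)}$. Take the partial trace over the last $n-s$ factors. It turns $A_n$ into a nonzero multiple of $A_s$.
\end{proof}
\end{parag}

\begin{parag}[Relations in the Hecke algebra]
For $c\in\Omega$ put
$$
g_c(u)=\prod_{i:\ a_i\le c}(u-\mu_i),\qquad G_{c,s}=g_c(x_1)\cdots g_c(x_s).
$$
Let $\bar H_r=\bar H_r(\Sigma)$ be the quotient of $H_r^p$ by the relations
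\begin{equation}
\label{K}
G_{c,s}\,e(\nu)=0\quad\mbox{whenever } s\le r \mbox{ and } c\in\{\nu_1,\ldots,\nu_s\}.
\end{equation}
Up to an invertible factor, the left-hand side is $y_1^{n_1}\cdots y_s^{n_s}e(\nu)$, where $n_l$ is the multiplicity of $\nu_l$ as a root of $g_c$. There are natural maps $\bar H_r\to\bar H_{r+1}$. The next proposition is the step at which nests appear.

\begin{propn}
\label{key}
Let $B$ be a quotient of $\A_{\mb,\mu}$ in which the relations of all nests with fewer than $r$ elements hold. Then $H_r(B)$ is a quotient of $\bar H_r$.
\end{propn}
\begin{proof}
We use induction on $r$. For $r=1$, relation (\ref{K}) follows from $p(x_1)=0$, since $c$ has the same multiplicity in $g_c$ and in $p$. Let $r>1$ and $H=H_r(B)$. By induction, (\ref{K}) holds in $H$ for $s<r$.

Suppose that it fails for $s=r$ and some $c$. The element $G=G_{c,r}$ is central. So is the sum $\ve$ of the $e(\nu)$ over all words containing $c$, and $G\ve\ne0$. Hence $H/\mathrm{Ann}(G)$ has a simple module $W$ with $\ve W=W$. Every word $\nu$ of $W$ contains $c$ and satisfies $Ge(\nu)\ne0$. Since $g_{c'}$ divides $g_c$ for $c'\le c$, none of the first $r-1$ letters of $\nu$ is $\le c$. In particular, every word of $W$ ends in $c$.

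\smallskip
{\em Step 1: a word of $W$ has the form $(d,d^-,\ldots,c)$.}
No word of $W$ ends in $z,z,z^-,\ldots,c$ with $z>c$. Indeed, by rule (b) we could replace $z,z,z^-$ with $z,z^-,z$, and by rule (a) we could then move the second $z$ to the end.

Now suppose that a word of $W$ ends in $z,d,d^-,\ldots,c$ with $z\ne d^+$. If $z$ does not satisfy $c<z\le d$, rule (a) moves it to the end, which is impossible. The case $z=d$ has been excluded. If $c<z<d$, rule (a) gives a word ending in $z,z^+,z,z^-,\ldots,c$. By rule (b), $W$ then has a word ending in
$$
z^+,z,z,z^-,\ldots,c\qquad\mbox{or}\qquad z,z,z^+,z^-,\ldots,c .
$$
The first has been excluded, and in the second $z^+$ can be moved to the end. This completes the step.

Let $\nu=(d,\ldots,c)$ be a word of $W$. Put $\Gamma=[c^+,d]$, a string with $r-1$ elements. With $n_l$ as above, we have
\begin{equation}
\label{nonzero}
y_1^{n_1}\cdots y_r^{n_r}e(\nu)\ne0 .
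\end{equation}

\smallskip
{\em Step 2: $\Gamma$ is a union of strings of $\Sigma$.}
Suppose that a point $z=\nu_s$ of $\Gamma$ lies in no $\Sigma_i\subset\Gamma$. Then $a_i\le z\le\mu_i\le d$ implies $a_i\le c$. So each of $\nu_1,\ldots,\nu_s$ has the same multiplicity in $g_z$ as in $g_c$. As $s<r$, the relation $G_{z,s}e(\nu)=0$ holds, and it contradicts (\ref{nonzero}).

\smallskip
{\em Step 3: $y_r^{n_1+\ldots+n_r}e(\nu)=0$.}
By Step 2, either $\Gamma$ is a nest or $f(\hat\Gamma)=0$. In both cases $R(\hat\Gamma,f(\hat\Gamma))$ holds in $B$. Put $\chi_1(u)=(u-c)^{-f(\hat\Gamma)}\chi(u)$. By Lemma \ref{minors}(3), the coefficients of the negative powers of $u$ in $\chi_1(u)Q_r(u)^{-1}$ annihilate $A_r$. They are central, so they annihilate $HA_rH$.

We claim that $e(\nu)\in HA_rH$. Otherwise some simple module with the word $\nu$ would be killed by $A_r$. Such a module is a quotient of the $H_r$-module induced from the character $x_l\mapsto\nu_l$ of $\C[x_1,\ldots,x_r]$. The letters of $\nu$ are distinct, so the weight $\nu$ has multiplicity one in the induced module, which therefore has a unique simple quotient. That quotient is the one dimensional module $T_l\mapsto-q^{-1}$, $x_l\mapsto\nu_l$, on which $A_r=1$. This proves the claim.

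Thus $Q_r(u)e(\nu)$ divides $\chi_1(u)e(\nu)$ over the commutative algebra generated by the $x_l$. Substituting $u=x_r$ gives $\chi_1(x_r)e(\nu)=0$. The multiplicity of $c$ in $\chi_1$ is
$$
f([c,c])-f([c,d^+])=\#\{i\mid a_i\le c\le\mu_i\le d\}=n_1+\ldots+n_r,
$$
as required.

\smallskip
{\em Step 4: the contradiction.}
Let $1\le l<r$. Let $\psi$ be a product of the $\psi_j$, of minimal length, that moves the last $r-l$ letters of $\nu$ to the front. Denote the resulting word by $\nu'$ and the product in reverse order by $\psi^*$. Exactly one of the pairs of letters that cross is adjacent. So (\ref{KLR}) gives
$$
\psi^*\psi\, e(\nu)=\pm(y_l-y_{l+1})e(\nu),\qquad
\psi\, y_{l+1}^{n_{l+1}}\cdots y_r^{n_r}e(\nu)=y_1^{n_{l+1}}\cdots y_{r-l}^{n_r}e(\nu')\,\psi .
$$
The last expression vanishes by (\ref{K}) with $s=r-l$. Hence
$$
(y_l-y_{l+1})\,y_{l+1}^{n_{l+1}}\cdots y_r^{n_r}e(\nu)=0 .
$$
Apply this for $l=1,2,\ldots,r-1$ in turn. It transforms the element (\ref{nonzero}) into $y_r^{n_1+\ldots+n_r}e(\nu)$, which is zero by Step 3.
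\end{proof}
\end{parag}

\begin{parag}[The algebra $\bar H_r$]
For a multipartition $\pi$, let $\ve_\pi$ be the central idempotent $\sum e(\nu)$, summed over the rearrangements of $\nu^\pi$.
\begin{lemma}
\label{upper}
One has $\dim\bar H_r\le N_r(\mb)$. If $\pi$ is the only admissible multipartition of $r$ with its multiset of contents, then the algebra $\bar H_r\ve_\pi$ is simple or zero.
\end{lemma}
\begin{proof}
The statement does not depend on the numbering of the strings. Number them so that $a_i<a_j$ implies $i>j$, and take the image in $\bar H_r$ of the chain from Subsection \ref{ssCell}.

Suppose that $\pi^{(j)}$ has more than $m_j$ rows. Then $c=a_j^-$ is among the first $r_j$ letters of $\nu^\pi$. The polynomial $g_c$ divides $\prod_{i>j}(u-\mu_i)$, so the product in (\ref{murphy}) is divisible by $G_{c,r_j}$. Therefore $b_\pi e(\nu^\pi)=0$ in $\bar H_r$, and the layer of $\pi$ disappears. Only admissible layers remain, which gives the bound.

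In the second situation, $\bar H_r\ve_\pi$ is a unital quotient of a single layer $\Lambda$. The ideal $\mathfrak{r}=\{X\mid\Phi X\Phi=0\}$ of $\Lambda$ satisfies $\Lambda\cdot\mathfrak{r}\cdot\Lambda=0$, so it vanishes in any unital quotient. Finally, $\Lambda/\mathfrak{r}$ is the full matrix algebra of order $\mathrm{rank}\,\Phi$.
\end{proof}

\begin{propn}
\label{faithful}
The map $\bar H_r\to H_r(\L/\J)$ is an isomorphism, and $\dim\bar H_r=N_r(\mb)$.
\end{propn}
\begin{proof}
The map exists and is surjective, by Lemma \ref{minors}(1) and Proposition \ref{key}.

\smallskip
{\em The case $q=1$} (compare \cite{BK1}). Rescaling $L$, we may assume $t=1$. The graded ideal $\mathrm{gr}\,\J$ is invariant and vanishes on $\p^\perp$. Hence it vanishes on the nilpotent orbit closure $\bar O=GL(n)\cdot\p^\perp$. By \cite{BoK,KP}, $\C[\bar O]$ is isomorphic to $\C[GL(n)/G_\mb]$ as a module. Lemma \ref{FFT} and Frobenius reciprocity give
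$$
\dim H_r(\L/\J)\ge\dim\Hom_\U\bigl(\End(V^{\tp r}),\C[\bar O]\bigr)=N_r(\mb).
$$
Together with Lemma \ref{upper}, this proves the proposition for $q=1$. It also shows that $\mathrm{gr}(\L/\J)=\C[\bar O]$.

\smallskip
{\em Simple blocks detect nonzero elements.} Keep $q=t=1$. Call $\pi$ {\em flush} if each $\pi^{(i)}$ consists of $m_i$ rows of the same length $l_i$, and $\mu_i+l_i$ depends only on the coset $\mu_i+\Z$. Flush multipartitions clearly exist.

For admissible $\pi$, the infinitesimal character $\theta_\pi$ of the corresponding generalized Verma module is the multiset union of the sets
$$
P_i=\{\mu_i+\pi^{(i)}_j-j+1\mid 1\le j\le m_i\}\subset\mu_i+\Z,\qquad |P_i|=m_i .
$$
For flush $\pi$, the $P_i$ in a given coset are strings with a common upper end $z$. Then $z-j$ has multiplicity equal to the number of these $P_i$ with $m_i>j$. Distributing $z,z-1,\ldots$ in turn, we see that the multiset has only one decomposition into sets of sizes $m_i$. So a flush $\pi$ is the only admissible multipartition with the character $\theta_\pi$. Adding a box of content $c$ replaces an entry $c$ of the character by $c+1$. Hence $\pi$ is also the only admissible multipartition with its contents, and $\ve_\pi$ projects $M\tp V^{\tp|\pi|}$ onto its $\theta_\pi$-component.

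We claim that
\begin{equation}
\label{detect}
\mbox{for $0\ne h\in\bar H_r$ there is a flush $\pi$ with $|\pi|\ge r$ and $h\ve_\pi\ne0$ in $\bar H_{|\pi|}$.}
\end{equation}
By the first part of the proof, $X=h(M\tp V^{\tp r})$ is a nonzero submodule. So the contraction $X\tp V^{*\tp r}\to M$ has a nonzero image $M'$. The module $M$ is free of rank one over the enveloping algebra of the opposite nilradical, which is a domain. Therefore $M/M'$ has smaller Gelfand--Kirillov dimension than $M$.

Take any flush $\tau$. The $\theta_\tau$-component of $M\tp V^{\tp|\tau|}$ has the same Gelfand--Kirillov dimension as $M$. Hence the $\theta_\tau$-component of $M'\tp V^{\tp|\tau|}$ is nonzero, and so is that of $X\tp V^{*\tp r}\tp V^{\tp|\tau|}$. Tensor with $(\Lambda^nV)^{\tp r}$ and embed $V^*\tp\Lambda^nV$ in $V^{\tp(n-1)}$. We find that $X\tp V^{\tp(r(n-1)+|\tau|)}$ has a nonzero $\theta_\pi$-component, where $\pi$ is obtained from $\tau$ by increasing every $l_i$ by $r$. This proves (\ref{detect}).

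\smallskip
{\em The case $q\ne1$.} Identify the orbits containing the $\mu_i$ with distinct cosets of $\Z$ in $\C$, so that $\si$ becomes $z\mapsto z-1$. This turns $\Sigma$ into a system for $q=t=1$. By Subsection \ref{ssKLR}, the two towers of algebras $H_r^p$ are isomorphic, with the $e(\nu)$ and $y_l$ preserved. Relations (\ref{K}) are monomial in these generators, so the towers $\bar H_r$ are isomorphic too. Hence the dimension formula and (\ref{detect}) hold for our $q$.

Given $h\ne0$, choose $\pi$ as in (\ref{detect}). By Subsection \ref{ssVerma}, $\ve_\pi$ is nonzero on $M\tp V^{\tp|\pi|}$. The algebra $\bar H_{|\pi|}\ve_\pi$ is simple by Lemma \ref{upper}, so it acts faithfully. Thus $h$ is nonzero on $M\tp V^{\tp|\pi|}$, and hence on $M\tp V^{\tp r}$.
\end{proof}
\end{parag}

\begin{parag}[Independence of the relations]
To show that a relation is needed, we construct another generalized Verma module on which it fails.
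\begin{lemma}
\label{indep}
Let $\Gamma$ be a nest of $\Sigma$. There is a system $\Sigma''$ with $\I_\Sigma\subset\J_{\Sigma''}$ such that, modulo $\J_{\Sigma''}$,
\begin{enumerate}
\item the relation of a nest $\Gamma'$ of $\Sigma$ holds, except possibly when $\Gamma'\supset\Gamma$ and $f(\hat\Gamma')=f(\hat\Gamma)$;
\item the relation of $\Gamma$ fails.
\end{enumerate}
\end{lemma}
\begin{proof}
Call two strings linked if their union is a string and neither contains the other. To merge them is to replace them by their union and their intersection, omitting the latter if it is empty. Merging preserves $\chi$, replaces $p$ by a divisor, and does not decrease any $f(\Delta)$. In particular, it can only enlarge $\I$. It increases $\sum m_i^2$, so it can be repeated only finitely often.

Merge strings contained in $\Gamma$ as long as possible, and do the same with the strings containing $\hat\Gamma$. We obtain a system $\Sigma'$ with $f_{\Sigma'}(\hat\Gamma)=f(\hat\Gamma)$. Among its members are $\Gamma=[\alpha,\beta]$ and the intersection $\Theta=[a,b]$ of all $\Sigma_i\supset\hat\Gamma$.

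Let $\Sigma''$ be obtained from $\Sigma'$ by replacing $\Gamma$ and $\Theta$ with $[a,\beta]$ and $[\alpha,b]$. Then $\I_\Sigma\subset\I_{\Sigma'}=\I_{\Sigma''}\subset\J_{\Sigma''}$, and
$$
f_{\Sigma''}(\Delta)=f_{\Sigma'}(\Delta)\ge f(\Delta)\qquad\mbox{unless }\ \hat\Gamma\subset\Delta\subset\Theta .
$$
The exceptional strings $\Delta$ satisfy $f(\Delta)=f(\hat\Gamma)$. So Lemma \ref{minors}(1), applied to $\Sigma''$, gives statement 1.

Put $r=|\Gamma|+1$, and suppose that the relation of $\Gamma$ holds modulo $\J_{\Sigma''}$. Then so do the relations of all nests of $\Sigma'$ with fewer than $r$ elements. Propositions \ref{key} and \ref{faithful} give $N_r(\mb'')\le N_r(\mb')$, where $\mb'$ and $\mb''$ list the lengths of the strings. But the passage from $\Sigma'$ to $\Sigma''$ replaces a length $r-1$ and a length greater than $r$ by two lengths that are at least $r$. All admissible multipartitions of $r$ remain admissible, and one more column of height $r$ becomes so. Hence $N_r(\mb'')=N_r(\mb')+1$, a contradiction.
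\end{proof}
\end{parag}

\begin{parag}[Proof of Theorem \ref{main}]
Let $\J_r$ be the ideal generated by $\I$ and the relations of the nests with fewer than $r$ elements. It is invariant, and it lies in $\J$ by Lemma \ref{minors}(1). By Propositions \ref{key} and \ref{faithful}, we have surjections
$$
\bar H_r\to H_r(\L/\J_r)\to H_r(\L/\J)
$$
whose composition is bijective. By Lemma \ref{FFT} and complete reducibility, no simple constituent of $\J/\J_r$ occurs in $\End(V^{\tp r})$.

Each simple constituent of $\L$ occurs in $\End(V^{\tp r})$ for all large $r$. Hence $\J$ is generated by $\I$ and the relations of all nests. Every nest $\Gamma$ lies in an essential nest $\Gamma'$ with $f(\hat\Gamma')=f(\hat\Gamma)$, so the essential nests suffice by Lemma \ref{minors}(2). By Lemma \ref{indep}, none of them can be omitted. This proves statement 3.

It follows that $\I=\J$ if and only if there are no nests. A nest exists exactly when $\hat\Sigma_j\subset\Sigma_i$ for some $i,j$, which is the negation of (\ref{crit}). This proves statement 2. The system $\Sigma^\flat$ has no nests, so $\I_\Sigma=\I_{\Sigma^\flat}=\J_{\Sigma^\flat}$. This is statement 1.

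The generators of $\J_r$ span a sum of quotients of $\End(V)$ and of $\End(\Lambda^{n-s}V)\simeq\End(\Lambda^sV)$ with $s\le r$. All their constituents occur in $\End(V^{\tp r})$. Thus $\J_r$ is precisely the ideal generated by the simple submodules of $\J$ that occur in $\End(V^{\tp r})$. It equals $\J$ if all nests have fewer than $r$ elements. If some nest has at least $r$ elements, its relation fails modulo $\J_r$ by Lemma \ref{indep}. This proves statement 4. \qed
\end{parag}

\section{Applications to the enveloping algebra}
\label{sApp}
\begin{parag}[The family over {$\C[t]$}]
Let $q=1$ and let $t$ be an indeterminate. Fix pairwise distinct $\la_i\in\C$ and put $\mu_i=\la_i-(m_1+\ldots+m_{i-1})t$. This is the setting of \cite[Theorem 4.2]{DM2}. The quantum orbit is now a $\C[t]$-algebra $\A_{\mb,\mu,t}$. It maps onto the algebra $\A_{\p_t,\la}$ of operators on the generalized Verma module over $\C[t]$. Flatness is understood in \cite{DM2} after $t$-adic completion. The next proposition shows what happens without completion.

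\begin{propn}
The kernel of $\A_{\mb,\mu,t}\to\A_{\p_t,\la}$ is the $\C[t]$-torsion submodule. Its support is the finite set of $t\ne0$ at which $\mu_i-\mu_j=dt$ for some $i,j$ and some integer $d$ with $0<d<m_i-m_j$. The map is an isomorphism over $\C[t]$ if and only if $|m_i-m_j|\le1$ for all $i,j$.
\end{propn}
\begin{proof}
The equation $\mu_i-\mu_j=dt$ reads
$$
\la_i-\la_j=\Bigl(d+\sum_{l<i}m_l-\sum_{l<j}m_l\Bigr)t .
$$
The coefficient of $t$ is nonzero because $0<d<m_i$. So each triple $(i,j,d)$ gives exactly one value of $t$, and this value is nonzero. Call these values exceptional. There are none if and only if all $|m_i-m_j|\le1$.

The $\C[t]$-module $\Hom_\g\bigl(\End(V^{\tp r}),\A_{\mb,\mu,t}\bigr)$ is finitely generated, since isotypic components of the enveloping algebra are finite over the center. Its fiber at $t=0$ has dimension $N_r(\mb)$, because there we obtain the function algebra of the orbit, \cite{DM1}. By Theorem \ref{main}, Lemma \ref{FFT} and Proposition \ref{faithful}, the dimension is the same at every non-exceptional $t\ne0$, while at an exceptional value it is greater for large $r$. So this module has rank $N_r(\mb)$, and the torsion of $\A_{\mb,\mu,t}$ has the stated support.

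The algebra $\A_{\p_t,\la}$ is torsion free, and its fiber at $t\ne0$ maps onto $\L/\J$. Hence its multiplicity spaces have the same ranks as those of $\A_{\mb,\mu,t}$, and the kernel is the torsion submodule.
\end{proof}
\end{parag}

\begin{parag}[Ideals generated by adjoint representations]
Let $q=t=1$, so that $\L=\U(\g)$.
\begin{propn}
Let $I$ be a proper ideal of $\U(\g)$ generated by a maximal ideal of the center and by any family of submodules isomorphic to $sl(n)$. Then $I=\J_\Sigma$ for a system $\Sigma$ without nests. In particular, $I$ is primitive and completely prime.
\end{propn}
\begin{proof}
The central character is that of a Verma module. Let $\chi$ be the corresponding polynomial of degree $n$. By Subsection \ref{ssVerma} and the Cayley--Hamilton identity, \cite{DM2}, the following hold modulo $I$:
$$
\chi(L)=0,\qquad 1+\Tr\,(u-L)^{-1}=\chi(u+1)/\chi(u).
$$
Let $p(u)=\prod_{i=1}^k(u-\mu_i)$ be the minimal polynomial of $L$ modulo $I$. It divides $\chi$. By Lemma \ref{FFT} with $r=1$, every copy of $sl(n)$ in the central reduction is spanned by the entries of a polynomial in $L$. So $I$ is generated by the maximal ideal of the center and the entries of $p(L)$.

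Since $p(u)(u-L)^{-1}$ is a polynomial modulo $I$, so is $p(u)\chi(u+1)/\chi(u)$. Write it as $\prod_{i=1}^k(u-a_i+1)$. Comparing orders of zeros, we find that the multiplicity of $z$ in $\chi$ is the right-hand side of (\ref{mult}). As $p$ divides $\chi$, it follows that
$$
\#\{i\mid a_i\le z\}\ge\#\{i\mid\mu_i\le z\}
$$
for all $z$, with equality for large $z$ in each coset of $\Z$. Matching the $a_i$ and the $\mu_i$ in increasing order therefore gives a system $\Sigma$ of strings without nests, with polynomials $p$ and $\chi$. By Theorem \ref{main}, $I=\I_\Sigma=\J_\Sigma$.

We saw in the proof of Proposition \ref{faithful} that $\mathrm{gr}(\L/\J_\Sigma)=\C[\bar O]$ is a domain, so $I$ is completely prime. A prime ideal with a central character is primitive, \cite[\S8.5]{D}.
\end{proof}
\end{parag}

\end{document}
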